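\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hC}{\hat{\mathbb{C}}}
\newcommand{\Hz}{\mathcal{H}_0(\mathbb{D})}

\begin{document}

\title{The Embedding Problem for Non-univalent Loewner Chains and Limit Sets of Fuchsian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far an analytic function $f$ in the unit disc can be continued as a Loewner chain when univalence is not required. We bound the maximal length $T(f)$ of such a chain from both sides by capacities of boundary sets. For the universal covering map of any finitely connected domain the bounds coincide and give $T(f)=2\log(1/\capa\Lambda)$, where $\Lambda$ is the limit set of the covering group. The same formula holds for every inner function, with the spectrum in place of $\Lambda$. We further characterize the functions with $T(f)=0$, the pairs of domains of arbitrary connectivity that are joined by a chain of covering maps, and the domains that are maximal in the sense of kernel.
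\end{abstract}

\maketitle

\section{Introduction and Main Results}

We write $\D(c,r)$ for the open disc with center $c$ and radius $r$, $\D=\D(0,1)$, and $\hC$ for the Riemann sphere. The class $\Hz$ consists of the analytic functions $f$ in $\D$ with $f(0)=0$ and $f'(0)>0$, and $\mathfrak B$ of those which map $\D$ into itself. By $\capa$ we mean inner logarithmic capacity, so that $\capa\partial\D=1$. A Borel set of capacity zero is called polar.

\subsection{Background and Motivation}
A family $\{f_t\}\subset\Hz$ is a \emph{Loewner chain} if for $s\le t$ one has $f_s=f_t\circ\omega_{s,t}$ with $\omega_{s,t}\in\mathfrak B$. It is \emph{continuous} if $t\mapsto f_t$ is continuous for locally uniform convergence. Loewner's method applies to all univalent functions because each of them starts a continuous chain with $f_t'(0)\to\infty$ (Pommerenke \cite{P3}).

Yanagihara \cite{Y}, continuing \cite{P1}, developed the theory for non-univalent functions and for universal covering maps. There embedding can fail. He called $f$ \emph{maximal} if it starts no continuous chain along which $f_t'(0)$ increases, and he showed that $f$ is maximal if it has angular limits almost nowhere. He also gave a sufficient condition for a domain to be maximal, and he decided when two covering maps are joined by a chain of covering maps if the larger domain is finitely connected. This leaves open the basic question of which functions can be embedded in a chain, and for how long.

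\begin{definition}
The \emph{Loewner time} of $f\in\Hz$ is
\[
T(f)=\sup\log\frac{f_1'(0)}{f'(0)}\in[0,\infty],
\]
where $\{f_t\}_{0\le t\le1}$ runs over all continuous Loewner chains with $f_0=f$.
\end{definition}

Thus $f$ is maximal if and only if $T(f)=0$, while $T(f)=\infty$ for univalent $f$.

\subsection{Main Results for General Chains}
We call $\zeta\in\partial\D$ a \emph{regular point} of $f$ if $f$ has a finite angular limit $w$ at $\zeta$ and, for some disc $B$ centered at $w$, is injective on the component of $f^{-1}(B)$ that contains the end of the radius to $\zeta$. We attach three subsets of $\partial\D$ to $f$:
\begin{itemize}
\item $\Sigma(f)$ consists of the points that are not regular;
\item $L(f)$ consists of the points $\zeta$ such that $f$ is injective in no set $\D\cap\D(\zeta,\varepsilon)$;
\item $K(f)$ consists of the points across which $f$ does not continue analytically.
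\end{itemize}
The last two sets are compact.

\begin{theorem}[Capacity Theorem]\label{thm:main}
For every $f\in\Hz$,
\[
2\log\frac1{\capa L(f)}\le T(f)\le2\log\frac1{\capa\Sigma(f)}.
\]
\end{theorem}

A set of full measure has capacity one, so the upper bound contains the maximality criterion of \cite{Y}. The lower bound requires no boundary regularity of $f$.

\begin{theorem}\label{thm:entire}
If $K(f)$ is polar, then $f=F\circ g$ with $F$ entire and $g$ univalent. If $f\in\Hz$ is inner, then $T(f)=2\log(1/\capa K(f))$, and $f$ has such a factorization if and only if its spectrum $K(f)$ is polar.
\end{theorem}

The case $T(f)=0$ can be decided for every $f$.

\begin{theorem}\label{thm:max}
A function $f\in\Hz$ fails to be maximal if and only if, for some disc $B$, it maps a component of $f^{-1}(B)$ injectively onto a proper subset of $B$. No function of bounded valence is maximal.
\end{theorem}

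\subsection{Universal Coverings and Fuchsian Groups}
Let $\Omega\subset\C$ be a hyperbolic domain containing $0$, and let $f\in\Hz$ be its universal covering map. We denote the covering group by $\Gamma$ and its limit set by $\Lambda(\Gamma)$. A component of $\hC\setminus\Omega$ is \emph{isolated} if the rest of $\hC\setminus\Omega$ is closed.

\begin{theorem}\label{thm:fuchs}
Suppose that every component of $\hC\setminus\Omega$ with more than one point is isolated, as is the case if $\Omega$ is finitely connected. Then
\[
T(f)=2\log\frac1{\capa\Lambda(\Gamma)}.
\]
For arbitrary $\Omega$, we have $T(f)=\infty$ if and only if $\Omega$ is simply or doubly connected.
\end{theorem}

The chains in the definition of $T(f)$ need not consist of covering maps. For chains that do, the following holds in every connectivity.

\begin{theorem}\label{thm:cover}
Let $0\in\Omega_0\subset\Omega_1$ be hyperbolic domains in $\C$, with universal covering maps $f_0,f_1\in\Hz$. The following are equivalent.
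\begin{itemize}
\item[(i)] A continuous Loewner chain of universal covering maps joins $f_0$ to $f_1$.
\item[(ii)] Some continuous Loewner chain joins $f_0$ to $f_1$.
\item[(iii)] The map $\pi_1(\Omega_0)\to\pi_1(\Omega_1)$ is injective.
\item[(iv)] Every component of $\hC\setminus\Omega_0$ meets $\hC\setminus\Omega_1$.
\end{itemize}
\end{theorem}

Following \cite{Y}, a domain $\Omega\subsetneq\hC$ is \emph{maximal in the sense of kernel} if no nondecreasing, kernel-continuous family of domains leads from $\Omega$ to a larger domain.

\begin{theorem}\label{thm:dom}
A domain $\Omega\subsetneq\hC$ is maximal in the sense of kernel if and only if the one-point components of $\hC\setminus\Omega$ are dense in $\partial\Omega$.
\end{theorem}

\subsection{Earlier Work and Scope}
The main new point is the lower bound in Theorem~\ref{thm:main}. The upper bound is essentially Pommerenke's capacity inequality \cite{P2}, which we reprove in the form we need. The starlike function of Lemma~\ref{lem:star} is a smoothed extremal for that inequality, and quasiregular interpolation of Runge approximants is a standard surgery device.

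Gluing a disc to a surface, as in Theorem~\ref{thm:max}, is classical in the theory of continuations of Riemann surfaces; see \cite{S}. Theorem~\ref{thm:cover} rests on the order arc theorem of continuum theory. Its condition (iv) says that the domains form a Runge pair, so its necessity is akin to a theorem of Docquier and Grauert \cite{DG}. Fiacchi \cite{F} studied embedding in chains of covering maps with $f_t'(0)\to\infty$, where only simply and doubly connected domains occur.

Our solution of the embedding problem is not complete in all cases. If $\capa\Sigma(f)<\capa L(f)$, we decide whether $T(f)$ vanishes, but we do not determine its value. We also obtain no new coefficient estimates.

\section{Preliminaries and the Upper Bound}

We use the following known results.
\begin{itemize}
\item[(A)] A continuous Loewner chain joins $f$ to $F$ if and only if $f=F\circ\omega$ with $\omega\in\mathfrak B$ univalent (\cite{P1}, \cite[Chapter 5]{Y}).
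\item[(B)] If $\{f_t\}_{t\ge0}$ is a continuous chain with $f_t'(0)\to\infty$, then $f_0=F\circ g$ with $F$ entire and $g$ univalent \cite[Decomposition Theorem]{Y}. Conversely, every such $F\circ g\in\Hz$ starts such a chain, because $g$ does after normalization \cite{P3}.
\item[(C)] A univalent function in $\D$ has finite angular limits outside a polar set (Beurling; see \cite[Chapter 9]{P4}).
\end{itemize}
By (A), $T(f)$ is the supremum of $\log(1/\omega'(0))$ over all factorizations $f=F\circ\omega$ with $F\in\Hz$ and $\omega\in\mathfrak B$ univalent. For each of them,
\begin{equation}\label{eq:add}
T(f)\ge\log\frac1{\omega'(0)}+T(F).
\end{equation}

We write $\mathcal D(v)$ for the Dirichlet integral of $v$. The logarithmic energy of a probability measure $\mu$ on $\partial\D$ is $I(\mu)=\sum_{n\ge1}|\hat\mu(n)|^2/n$.

\begin{lemma}\label{lem:flux}
Let $v$ be bounded and locally Lipschitz in $\D$, with $v=0$ for $|z|\le\varepsilon$. If $I(\mu)<\infty$ and $v(r\zeta)\to1$ as $r\nearrow1$ for $\mu$-almost every $\zeta$, then
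\[
\frac{2\pi}{\mathcal D(v)}\le\log\frac1\varepsilon+2I(\mu).
\]
\end{lemma}

\begin{proof}
For $\varepsilon<r<1$ and $0<s<1$, put
\[
u(z)=\log|z|-2\int\log\bigl|1-s\bar\zeta z/r\bigr|\,d\mu(\zeta).
\]
By Parseval's formula, the Dirichlet integral of $u$ over $\varepsilon<|z|<r$ is at most $2\pi(\log(1/\varepsilon)+2I(\mu))$. At $z=re^{i\theta}$, the quantity $r\,\partial u/\partial r$ equals the Poisson integral $P_\mu(se^{i\theta})$. Green's formula and the Schwarz inequality give
\[
\Bigl(\int_0^{2\pi}v(re^{i\theta})P_\mu(se^{i\theta})\,d\theta\Bigr)^2
\le2\pi\,\mathcal D(v)\Bigl(\log\frac1\varepsilon+2I(\mu)\Bigr).
\]
Letting first $s\to1$ and then $r\to1$, we see that the left side tends to $(2\pi)^2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $f=F\circ\omega$ with $\omega\in\mathfrak B$ univalent. Suppose that $\omega$ has an angular limit $b\in\D$ at $\zeta$ and that $F'(b)\ne0$. For a small disc $B$ about $F(b)$, the function $F$ is injective on the component of $F^{-1}(B)$ containing $b$. Hence $\zeta$ is regular for $f$.

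Apply (C) to $\omega$, and to $1/(\omega-b)$ for each of the countably many zeros $b\notin\omega(\D)$ of $F'$. It follows that $|\omega(r\zeta)|\to1$ for all $\zeta\in\Sigma(f)$ outside a polar set.

Let $\mu$ be a probability measure of finite energy on a compact subset of $\Sigma(f)$. Put $a=\max_{|z|\le\varepsilon}|\omega|$ and $v=\log^+(|\omega|/a)/\log(1/a)$. Since $\omega$ is univalent, $\mathcal D(v)\le2\pi/\log(1/a)$. Lemma~\ref{lem:flux} yields $\log(\varepsilon/a)\le2I(\mu)$. Letting $\varepsilon\to0$, we obtain $\log(1/\omega'(0))\le2I(\mu)$. Now take the infimum over $\mu$.
\end{proof}

\section{Extension across Analytic Arcs}

\begin{lemma}\label{lem:star}
Let $K\subset\partial\D$ be compact and $1<\rho<(\capa K)^{-2}$. There is a function $\varphi$, starlike univalent in a disc larger than $\D$, with $\varphi(0)=0$, $\varphi'(0)=1$ and $|\varphi|>\rho$ on $K$.
\end{lemma}

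\begin{proof}
Choose a finite union $J\supset K$ of closed arcs with $(\capa J)^{-2}>\rho$, and let $\mu$ be its equilibrium measure. The potential $U$ of $\mu$ is continuous and equals $\log(1/\capa J)$ on $J$. For $r<1$, put
\[
\varphi(z)=z\exp\Bigl(-2\int\log(1-r\bar\zeta z)\,d\mu(\zeta)\Bigr).
\]
Then $\operatorname{Re}(z\varphi'/\varphi)>0$ for $|z|<1/r$, and $|\varphi(z)|=e^{2U(rz)}$ for $|z|=1$. It suffices to take $r$ close to $1$.
\end{proof}

\begin{proposition}\label{prop:an}
Let $f\in\Hz$ and $1<\rho<(\capa K(f))^{-2}$. Then $f=F\circ\omega$ with $F\in\Hz$, $\omega\in\mathfrak B$ univalent and $\omega'(0)<1/\rho$. If $K(f)$ is polar, then $K(F)$ can be taken polar as well. In particular, $T(f)\ge2\log(1/\capa K(f))$.
\end{proposition}

\begin{proof}
\textbf{Step 1.}
Add to $K(f)$ one point of $\partial\D$ and the zeros of $f'$ on $\partial\D\setminus K(f)$. The resulting compact set $K$ has the same capacity. Let $\varphi$ be given by Lemma~\ref{lem:star}, and put
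\[
V=\varphi(\D),\qquad Y=V\cup\D(0,\rho),\qquad h=f\circ\varphi^{-1}.
\]
The curve $\partial V$ is analytic and starlike. It has points on both sides of the circle $|w|=\rho$, since $\log|\varphi|$ has mean zero on $\partial\D$. After increasing $\rho$ slightly, we may assume that it meets this circle transversally.

Then $Y$ is a Jordan domain, and $\D(0,\rho)\setminus\overline V$ has finitely many components, with disjoint closures. Each component $P$ is bounded by a closed arc $c\subset\partial V$ and a circular arc $d$ with the same two endpoints, which we call corners. As $c$ misses $\varphi(K)$, the function $h$ continues analytically, with $h'\ne0$, to a neighborhood of $c$.

\textbf{Step 2.}
We extend $h$ over $P$. Let $\sigma(w)$ be the distance from $w$ to the two corners. By Runge's theorem, followed by a linear correction at the corners, there is a compact neighborhood $N$ of $c$ such that for every $\varepsilon>0$ some polynomial $q$ satisfies
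\[
|q'-h'|\le\varepsilon,\qquad|q-h|\le\varepsilon\sigma\qquad\text{on }N.
\]
Put $\delta_1=\dist(\cdot,c)$ and $\delta_2=\dist(\cdot,d)$. On $P$ let $\chi=\theta(\delta_1/(\delta_1+\delta_2))$, where $\theta$ is Lipschitz, $0\le\theta\le1$, $\theta=1$ on $[0,s]$ and $\theta=0$ on $[2s,1]$. For small $s$ the support of $\chi$ lies in $N$. By transversality $\delta_1+\delta_2\ge\mathrm{const}\cdot\sigma$, so $|\nabla\chi|\le C/\sigma$. Here and below $C$ is independent of $\varepsilon$.

Define $H=h$ on $\overline V\cap Y$, and $H=\chi h+(1-\chi)q$ on each $P$. The function $H$ is locally Lipschitz in $Y$, and it is analytic off the sets where $\chi$ varies. On those sets $H=h+(1-\chi)(q-h)$, whence
\[
|\partial H-h'|+|\bar\partial H|\le C\varepsilon .
\]
Thus $H$ is quasiregular, and its complex dilatation is $O(\varepsilon)$.

\textbf{Step 3.}
By the measurable Riemann mapping theorem, $H=F\circ\Phi$, where $F$ is analytic and $\Phi:Y\to\D$ is quasiconformal with the dilatation of $H$. The map $\Phi$ is conformal in $V$, and we normalize it by $\Phi(0)=0$, $\Phi'(0)>0$. Then $\omega=\Phi\circ\varphi\in\mathfrak B$ is univalent and $f=F\circ\omega$.

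As $\varepsilon\to0$, $\Phi$ converges locally uniformly to the Riemann map $\Phi_0$ of $Y$. Since $Y\supsetneq\D(0,\rho)$, we have $\Phi_0'(0)<1/\rho$. Hence $\omega'(0)<1/\rho$ for small $\varepsilon$.

Finally, $\Phi$ extends to a homeomorphism $\overline Y\to\overline\D$. Near a boundary point other than a corner, $\partial Y$ is an analytic arc and $\Phi$ is conformal, so $\Phi$ continues conformally by reflection. Also $H$ continues analytically there, as $q$ or as $h$, unless the point lies in $\varphi(K(f))$. So $K(F)$ is contained in the union of a finite set and a locally conformal image of $K(f)$.
\end{proof}

\section{Extension across Arbitrary Arcs of Univalence}

We now reduce the lower bound in Theorem~\ref{thm:main} to Proposition~\ref{prop:an}. We replace small boxes along $\partial\D$ by larger pieces with analytic boundary, and we check with Lemma~\ref{lem:flux} that almost nothing is lost.

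\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $1<\rho<(\capa L(f))^{-2}$. Apply Lemma~\ref{lem:star} to $L(f)$, with a point added if this set is empty. For small $\varepsilon>0$, put $a=\max_{|z|\le\varepsilon}|\varphi|$ and
\[
v_0=\min\Bigl\{1,\frac{\log^+(|\varphi|/a)}{\log(\rho/a)}\Bigr\}.
\]
This function is Lipschitz on $\overline\D$, vanishes for $|z|\le\varepsilon$, and satisfies $\mathcal D(v_0)\le2\pi/\log(\rho/a)$.

Choose finitely many disjoint closed arcs in $\partial\D\setminus L(f)$ whose interiors cover $\partial\D\cap\{|\varphi|\le\rho\}$. Let $\delta>0$ be so small that $f$ is injective in $\D\cap\D(\zeta,10\delta)$ for all $\zeta$ on these arcs. All constants below are independent of $\delta$.

\textbf{Step 1. Division of the arcs.}
Put $d(\zeta)=\delta|f'((1-\delta)\zeta)|$. By Koebe's theorem, $d(\zeta)$ and $d(\xi)$ are comparable for $|\zeta-\xi|\le4\delta$. Let $I\subset\partial\D\cap\D(\zeta,4\delta)$ be an arc of length $\delta$. We use two facts.
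\begin{itemize}
\item[(a)] For a small absolute $\kappa>0$, any disc of radius $\kappa d(\zeta)$ contains the radial limits of $f$ on at most a quarter of $I$.
\item[(b)] Given $\kappa'>0$, there is $s\in(0,1/5)$ such that $f$ maps the segment $[(1-s\delta)\xi,\xi)$ onto a curve of length less than $\kappa'd(\zeta)$, for all $\xi\in I$ outside a quarter of $I$.
\end{itemize}
Fact (a) follows from Beurling's projection theorem for harmonic measure. For (b), consider the univalent function $(f-f((1-\delta)\zeta))/d(\zeta)$. Its image has bounded spherical area. By the Schwarz inequality, the mean square over $I$ of the spherical lengths in question is therefore $O(s)$. By the projection theorem again, its radial limits are bounded by an absolute constant outside an eighth of $I$. This gives (b).

Proceeding along each of our arcs from one end to the other, we can thus choose points $e_0,e_1,\dots$ at consecutive angular distances between $\delta$ and $2\delta$ with the following properties. The function $f$ has a finite radial limit $w_j$ at $e_j$, and with $r_j=|w_j-w_{j-1}|$ and $\tau_j=[(1-s\delta)e_j,e_j)$,
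\begin{equation}\label{eq:tails}
r_j\ge d(e_j)/C,\qquad f(\tau_{j-1})\subset\D(w_{j-1},r_j/4),\qquad f(\tau_j)\subset\D(w_j,r_j/4).
\end{equation}
Let $Q_j$ be the open box between the radii to $e_{j-1}$ and $e_j$ in which $1-\delta<|z|<1$, and let $c_j=\partial Q_j\cap\D$. There are $O(1/\delta)$ boxes. For small $\delta$, we have $v_0=1$ near the first and last box on each arc, and near the part of $\partial\D$ that is not covered by the boxes.

\textbf{Step 2. The surface.}
The set $\gamma_j=f(c_j)\cup\{w_{j-1},w_j\}$ is a Jordan arc disjoint from $f(Q_j)$. Its complement in $\C$ is conformally a punctured disc. Let $\pi_j:H_j\to\C\setminus\gamma_j$ be a periodic universal covering by a copy $H_j$ of the upper half-plane. It extends continuously to $\mathbb R$. It extends analytically except on a discrete set $Z_j$, which lies over the two ends and the two corners of $\gamma_j$.

The map $f|_{Q_j}$ lifts to an embedding $Q_j\to H_j$, under which $c_j$ corresponds to an open interval $I_j\subset\mathbb R$. Replace each $Q_j$ by $H_j$, glued along $c_j=I_j$. We obtain a simply connected Riemann surface $X\supset\D$ and an analytic function $F$ on $X$ that extends $f$ and equals $\pi_j$ on $H_j$. Along $c_j$ the function $F$ serves as a local coordinate.

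If $X\cong\C$, then $T(f)=\infty$ by (B). So we assume that $X\cong\D$.

\textbf{Step 3. A test function on $X$.}
Modify $v_0$ inside the discs $\D(e_j,2s\delta)$ to a function $\tilde v$, with Lipschitz constant $C$, which equals $v_0(e_j)$ on $\D(e_j,s\delta)$. No change is made where $v_0$ is already constant on the larger disc. The Dirichlet integral changes by $O(\delta)$. Outside the boxes put $v=\tilde v$.

Let $\Delta_j=\D(w_j,r_j/2)$ and
\[
\ell_j(w)=\min\{1,(2-4|w-w_j|/r_j)^+\}.
\]
Since $\gamma_j$ leaves $\Delta_j$, the components of $\Delta_j\setminus\gamma_j$ are simply connected. Hence $\pi_j$ is injective on each component of $\pi_j^{-1}(\Delta_j)$. Put $b_j=\ell_j\circ\pi_j$ on the component that borders on $\tau_j$, and $b_j=0$ elsewhere in $H_j$. Then $\mathcal D(b_j)\le3\pi$. By \eqref{eq:tails}, $b_j=1$ on $\tau_j$ and $b_j=0$ on $\tau_{j-1}$. By \eqref{eq:tails} and Koebe's theorem, $b_j$ has Lipschitz constant $C/\delta$ along $c_j$.

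Put $\beta_j=v_0(e_{j-1})+(v_0(e_j)-v_0(e_{j-1}))b_j$. On $c_j$ the difference $\tilde v-\beta_j$ has Lipschitz constant $C$ and vanishes on $\tau_{j-1}\cup\tau_j$. Extend it to a function $g_j$ on $Q_j$ which has Lipschitz constant $C$ and vanishes for $|z|>1-s\delta/2$, and then by zero to $H_j$. Where the difference vanishes identically, take $g_j=0$.

Define $v=\beta_j+g_j$ on $H_j$. The Dirichlet integral of $v$ over $H_j$ is $O(\delta^2)$. After truncation to $[0,1]$, we have a locally Lipschitz function $v$ on $X$ with
\begin{equation}\label{eq:energy}
\mathcal D(v)\le\mathcal D(v_0)+C\delta .
\end{equation}

\textbf{Step 4. The exceptional boundary points.}
We arrange that $v=1$ near every point of $(Z_j\setminus I_j)\cup\{\infty\}$. To do so we replace $v$ by its maximum with finitely many cutoff functions of arbitrarily small Dirichlet integral, so that \eqref{eq:energy} persists.

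For points outside $\overline{I_j}$ we use logarithmic cutoff functions in $H_j$. The one at $\infty$ takes care of all but finitely many of these points.

It remains to treat the endpoints of the intervals $I_j$. At the first and last point of each arc we already have $v=1$. For any other $e_j$, take a disc $\Delta$ about $w_j$, of radius less than $r_j/4$ and $r_{j+1}/4$, which meets $\gamma_j\cup\gamma_{j+1}$ only in $f(\tau_j)\cup\{w_j\}$. Let $\lambda$ be a logarithmic cutoff function, supported in $\Delta$ and equal to $1$ near $w_j$. Use $\lambda\circ F$ on those components of $F^{-1}(\Delta)$ in $H_j$ and in $H_{j+1}$ that border on $\tau_j$, and $0$ elsewhere. The two definitions agree on $\tau_j$.

Moreover, $F$ is injective on the union of these components in $H_j$. Indeed, two of its points with the same image are joined, through these components and along $\tau_j$, by a path that projects to a loop in $\D(w_j,r_j/4)$. This loop has winding number zero about $w_{j-1}$, so the two points coincide. The same holds in $H_{j+1}$. Thus the cutoff function has Dirichlet integral at most $2\mathcal D(\lambda)$, which is as small as we please.

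\textbf{Step 5. Conclusion.}
Identify $X$ with the unit disc so that the inclusion $\iota:\D\to X$ belongs to $\mathfrak B$. Then $f=F\circ\iota$.

Consider a sequence in $\{v<1\}$ that tends to a point $\zeta\in\partial X$. By construction, a subsequence lies in one $H_j$ and converges to a point of $\mathbb R\setminus(Z_j\cup\overline{I_j})$. There the inclusion $H_j\to X$ continues conformally by reflection, and $\pi_j$ is analytic. Hence $\zeta\notin K(F)$. In other words, $v=1$ near $K(F)$.

By the growth theorem, $v=0$ on the disc about $0$ of radius $\iota'(0)\varepsilon/(1+\varepsilon)^2$. If $K(F)$ is polar, then $T(f)=\infty$ by Proposition~\ref{prop:an} and \eqref{eq:add}. Otherwise we apply Lemma~\ref{lem:flux} to the equilibrium measure of $K(F)$. Together with Proposition~\ref{prop:an} and \eqref{eq:add}, it gives
\[
T(f)\ge\log\frac1{\iota'(0)}+2\log\frac1{\capa K(F)}
\ge\frac{2\pi}{\mathcal D(v)}+\log\frac{\varepsilon}{(1+\varepsilon)^2}.
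\]
Let $\delta\to0$ in \eqref{eq:energy}, and then let $\varepsilon\to0$. Since $a/\varepsilon\to1$, we obtain $T(f)\ge\log\rho$.
\end{proof}

\section{Inner Functions and Fuchsian Groups}

By the maximum principle, every component of the preimage of a disc under an analytic function in $\D$ is simply connected.

\begin{proof}[Proof of Theorem~\ref{thm:entire}]
Let $K(f)$ be polar. Repeated use of Proposition~\ref{prop:an} gives $f_0=f,f_1,f_2,\dots$ with $f_{k-1}=f_k\circ\omega_k$, where $\omega_k$ is univalent and $\omega_k'(0)<1/2$. By (A) these functions lie on one continuous chain, and (B) gives the factorization.

Now let $f$ be inner. In view of Proposition~\ref{prop:an}, Theorem~\ref{thm:main} and (B), it suffices to show that $K(f)\subset\Sigma(f)$. Let $\zeta$ be regular, with limit $w$, disc $B$ and component $W$. Put $G=B\cap\D$. We claim that $f(W)=G$.

Otherwise the simply connected domain $f(W)$ has a boundary point in $G$. Solve the Dirichlet problem in $f(W)$ for continuous nonnegative data which are positive at this point and vanish outside a compact subset of $G$. Call the solution $u$. Then $u\circ f$, extended by zero off $W$, is bounded, nonnegative and subharmonic in $\D$. Its radial limits vanish almost everywhere, since $f$ is inner. Hence $u=0$, a contradiction.

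So $\psi=(f|_W)^{-1}$ is defined in $G$. If $|w|<1$, the radius to $\zeta$ would converge to $\psi(w)\in\D$. Thus $|w|=1$. Since $|\psi|\to1$ along $B\cap\partial\D$, the map $\psi$ continues conformally across $w$, and $\psi(w)=\zeta$. Therefore $\zeta\notin K(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fuchs}]
The group $\Gamma$ acts freely and properly discontinuously off $\Lambda(\Gamma)$, while the orbit $f^{-1}(0)$ accumulates at every limit point. Hence $L(f)=\Lambda(\Gamma)$. For the first assertion it therefore suffices to show that only countably many limit points are regular. We may assume that $\Omega$ is multiply connected.

Let $\zeta$ be regular, with limit $w$, disc $B$ and component $W$. Small discs in $\Omega$ have relatively compact lifts, so $w\notin\Omega$. The domain $f(W)$ is a simply connected component of $B\cap\Omega$ with $w$ on its boundary. So $w$ lies on a nondegenerate continuum in $\partial f(W)\cap B\subset\partial\Omega$, and hence in an isolated component $E$ of $\hC\setminus\Omega$.

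Choose a Jordan curve $\beta$ in $\Omega$ that separates $E$ from the rest of the complement, and let $A$ be the ring domain between $\beta$ and $E$. The end of the radius to $\zeta$ lies in a component $\tilde A$ of $f^{-1}(A)$. This component is cut off from $\D$ by a single lift of $\beta$, which ends at the fixed points of an element of $\Gamma\setminus\{\mathrm{id}\}$. Thus the closure of $\tilde A$ meets $\partial\D$ in a closed arc or a point. The interior of this arc contains no limit point, because $\tilde A$ misses the fiber over any point of $\Omega\setminus\overline A$. Hence either $\zeta\notin\Lambda(\Gamma)$, or $\zeta$ is one of the countably many fixed points.

For the second assertion, note that $L(f)=\Lambda(\Gamma)$ has at most two points if $\Omega$ is simply or doubly connected, so that $T(f)=\infty$. Otherwise $\Gamma$ contains a Schottky subgroup of rank two. The limit set of this subgroup has positive Hausdorff dimension \cite{B}, hence positive capacity, and it consists of conical limit points. Along the radius to such a point, $f$ returns infinitely often to a compact subset of $\Omega$. As a radial limit cannot lie in $\Omega$, the point belongs to $\Sigma(f)$. Theorem~\ref{thm:main} gives $T(f)<\infty$.
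\end{proof}

\section{Maximal Functions}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
\textbf{Step 1.}
Suppose that $f=F\circ\omega$, where $\omega\in\mathfrak B$ is univalent and not onto. The set $\D\cap\partial\omega(\D)$ contains a nondegenerate continuum, and hence a point $b$ with $F'(b)\ne0$. For a small disc $B$ about $F(b)$, the component $\Delta\ni b$ of $F^{-1}(B)$ is mapped conformally onto $B$. Any component of $\omega^{-1}(\Delta)$ is a component of $f^{-1}(B)$ on which $f$ is injective and omits $F(b)$.

Conversely, let $f$ map a component $W$ of $f^{-1}(B)$ injectively onto a proper subset of $B$. Glue $B$ to $\D$ by identifying $z\in W$ with $f(z)$. Since $W$ is closed in $f^{-1}(B)$, the resulting surface $X$ is Hausdorff. It is simply connected by van Kampen's theorem, it contains $\D$ properly, and $f$ extends analytically to it. So $T(f)>0$, by (A) if $X\cong\D$ and by (B) if $X\cong\C$.

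\textbf{Step 2.}
Let $f$ have bounded valence. Call $(B,W)$ \emph{incomplete} if $B$ is a disc, $W$ is a component of $f^{-1}(B)$, and $f:W\to B$ is not proper. Such pairs exist, since otherwise $f:\D\to\C$ would be proper. Choose one for which the maximal valence $m$ of $f|_W$, counted with multiplicity, is least. The set $V\subset B$ of values taken $m$ times in $W$ is open, and $V\ne B$.

We claim that no $w\in B\cap\partial V$ has a preimage in $W$. Otherwise, for a small disc $B'$ about $w$, one component of $W\cap f^{-1}(B')$ is mapped properly onto $B'$. The other components then have valence less than $m$, so they too are mapped properly, by minimality. The valence of $f|_W$ is therefore constant on $B'$, and $w\in V$. This is a contradiction.

It follows that $f:W\to V$ is proper and onto. Since $W$ is simply connected, so is $V$, and $f|_W$ has $m-1$ critical points. Choose $w\in B\cap\partial V$ and a disc $B'\subset B$ about $w$ that contains no critical value of $f|_W$. The components of $V\cap B'$ are simply connected. So $f$ is injective on each component of $W\cap f^{-1}(B')$, and it omits $w$ there. By Step 1, $f$ is not maximal.
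\end{proof}

A component of $f^{-1}(B)$ under a universal covering map is the universal cover of a component of $B\cap\Omega$. This gives the following.

\begin{corollary}
The universal covering map of $\Omega$ is maximal if and only if $B\cap\Omega$ has no simply connected component for any disc $B\not\subset\Omega$.
\end{corollary}

\section{Continuous Connection between Domains}

A family of domains $\{\Omega_t\}$ is \emph{kernel-continuous} if two conditions hold for each $t_0$, as $t\to t_0$. Every compact subset of $\Omega_{t_0}$ eventually lies in $\Omega_t$, and the chordal distance from each point of $\partial\Omega_{t_0}$ to $\partial\Omega_t$ tends to zero. We use the following results.
\begin{itemize}
\item[(D)] The normalized covering maps of hyperbolic domains $\Omega_t\ni0$ in $\C$ form a continuous Loewner chain if and only if $\{\Omega_t\}$ is nondecreasing and kernel-continuous \cite[Chapter 7]{Y}.
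\item[(E)] In a nondecreasing, kernel-continuous family, each component of $\hC\setminus\Omega_s$ meets $\hC\setminus\Omega_t$ for all $t$ \cite[Chapter 8]{Y}.
\item[(F)] A component of $\hC\setminus\Omega$ and a nonempty closed subset of $\hC\setminus\Omega$ disjoint from it are separated by a Jordan curve in $\Omega$ \cite[Appendix]{Y}.
\item[(G)] Let $E_1\subset E_0$ be nonempty compact subsets of $\hC$ such that every component of $E_0$ meets $E_1$. Then $E_0$ is joined to $E_1$ by a nonincreasing family $\{E_t\}_{0\le t\le1}$ of compact sets that is continuous in the Hausdorff metric. This is the order arc theorem \cite[Theorem 1.8]{N}.
\end{itemize}

\begin{lemma}\label{lem:arc}
Let $\Omega_0\subset\Omega_1\subsetneq\hC$ be domains that satisfy {\rm(iv)} of Theorem~\ref{thm:cover}. Then a nondecreasing, kernel-continuous family of domains joins $\Omega_0$ to $\Omega_1$.
\end{lemma}

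\begin{proof}
Apply (G) to $E_i=\hC\setminus\Omega_i$, and let $\Omega_t$ be the component of $\hC\setminus E_t$ containing $\Omega_0$. A compact subset of $\Omega_{t_0}$ lies in a continuum in $\Omega_{t_0}$ that meets $\Omega_0$. For $t$ near $t_0$ this continuum misses $E_t$, and so it lies in $\Omega_t$.

Now let $c\in\partial\Omega_{t_0}\subset E_{t_0}$. For $t$ near $t_0$, any given disc about $c$ meets both $E_t$ and $\Omega_t$. Hence it meets $\partial\Omega_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Trivially (i) implies (ii). Assume (ii), so that $f_0=f_1\circ\omega$ with $\omega$ univalent. Let $\alpha$ be a loop in $\Omega_0$ that is contractible in $\Omega_1$, and let $\tilde\alpha$ be a lift of it under $f_0$. Then $\omega\circ\tilde\alpha$ is a lift under $f_1$, so it is closed. By univalence $\tilde\alpha$ is closed, and (iii) follows.

If (iv) fails, (F) provides a Jordan curve in $\Omega_0$ that separates a component of $\hC\setminus\Omega_0$ from $\hC\setminus\Omega_1$. This curve is contractible in $\Omega_1$ but not in $\Omega_0$. So (iii) implies (iv). Finally, (iv) implies (i) by Lemma~\ref{lem:arc} and (D).
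\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Put $E=\hC\setminus\Omega$. Suppose that the one-point components of $E$ are dense in $\partial\Omega$. By (E), they lie in the complement of every member $\Omega_t$ of a nondecreasing, kernel-continuous family starting at $\Omega$. Then $\Omega_t$ misses $\partial\Omega$, and hence $\Omega_t=\Omega$.

Conversely, suppose that an open set $U$ meets $\partial\Omega$ and contains no one-point component. Let $F_k$ be the union of the components of $E$ of chordal diameter at least $1/k$. It is closed, since a Hausdorff limit of continua is a continuum. The sets $F_k$ cover $U\cap\partial\Omega$. By Baire's theorem, there are $k$ and a chordal disc $B$ of diameter less than $1/k$, centered on $\partial\Omega$, with $B\cap\partial\Omega\subset F_k$.

The boundary of every component of $E$ lies in $\partial\Omega$, so no component is contained in $B$. Thus Lemma~\ref{lem:arc} applies to $\Omega\subsetneq\Omega\cup B$, and $\Omega$ is not maximal.
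\end{proof}

\end{document}
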